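\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}
\title{Quantitative $C^1$-estimates by second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Thalmaier and Thompson used Bismut formulae to bound $du$, with an
explicit constant, by local suprema of $u$ and $Lu$, where
$L=\frac12\Delta+Z$. We derive their theorem from the second derivative test
and the variation formulae for the energy of a geodesic. The argument gives a
stronger inequality, which contains the sharp Landau inequality as a limiting
case.
\end{abstract}

\maketitle

\section{Introduction}

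\subsection{}
Throughout, $M$ is an $n$-dimensional Riemannian manifold, complete and
connected, with distance $\rho$, and $L:=\frac12\Delta+Z$ for some smooth
vector field $Z$. A domain is called regular if it is relatively compact and
its boundary is smooth and non-empty. The main theorem of Cheng, Thalmaier and
Thompson \cite[Theorem~2.4]{CTT} states that
\begin{equation}\label{eq:main}
\sup_{D_0}|du|\le C\left(\frac{2\delta}{r_0}\sup_D|u|
+\frac{r_0}{2\delta}\sup_D|2Lu|\right)
\end{equation}
whenever $u\in C^2(M)$, $\delta>0$ and $D_0\subset D$ are regular domains with
$r_0:=\rho(D_0,\partial D)>0$. Its strength lies in the constant $C$, which is
explicit and involves curvature only through lower bounds, on $D$, for the
Ricci and Bakry-\'Emery tensors. We will give an elementary proof of
\eqref{eq:main} with the same constant (see Theorem \ref{thm:main}).

G\"uneysu and Pigola \cite{GP} had earlier obtained a bound of this kind from
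harmonic coordinates and elliptic $L^p$-theory, at the price of a dependence on
sectional curvature. The proof in \cite{CTT} is the only one we know to give
the constant $C$. It represents $u$ through two diffusion semigroups on a
domain and differentiates them by localized Bismut formulae. The resulting
stochastic integrals are then controlled by a random time change, a non-exit
theorem for the time-changed diffusion and Laplacian comparison. The proof below
instead examines one explicit function of two points at its maximum. It needs
no stochastic analysis, no solution of an auxiliary equation, no Bochner
formula and no comparison theorem, and the cut locus requires no separate
treatment.

The two-point method is not new. For the Euclidean Poisson equation, comparing
$u$ with its reflection by means of a quadratic barrier is a classical argument
\cite{Brandt}, \cite[Section~3.4]{GT}. Maximizing $u(x)-u(y)$ minus a concave
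function of the distance and a localizing term is the method of Ishii and Lions
\cite{IL}. It is the analytic counterpart (see \cite{PP}) of coupling by
reflection, which Kendall \cite{Kendall} and Cranston \cite{Cranston} developed
on manifolds, the latter in order to prove gradient estimates. Closest to our
calculation is that of Andrews and Clutterbuck \cite[Section~2]{AC}, from which
we take the mirror variation of a minimizing geodesic; see also \cite{AN} for
drifts and \cite{AX} for elliptic equations. The estimates in these last three
papers are global. Our contribution is a choice of barrier that localizes the
argument: it keeps both geodesics involved inside the ball on which curvature
is controlled, and it loses so little that the constant of \cite{CTT} follows.

What comes out is in fact stronger than \eqref{eq:main} (see Proposition
\ref{prop:ball}), and yields a Landau inequality with optimal constant (see
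Corollary \ref{cor:landau}). The further results of \cite{CTT}, on $L^p$-norms
and differential forms, are not considered here.

\subsection{}
The mechanism is easiest to see when $M=\R^n$ and $Z=0$. Suppose $|u|\le A$ and
$|\Delta u|\le F$ on $\{|x|\le r\}$, take $0<\ell\le r$ and consider
\[
\Phi(x,y)=\frac{u(x)-u(y)}{2A}-1+\left(1-\frac{|x-y|}{\ell}\right)^2
-\frac{|x|^2}{r^2}
\qquad\text{for}\quad \frac{|x|}{r}+\frac{|x-y|}{\ell}\le1.
\]
Then $\Phi\le0$ on the boundary of this set and on the diagonal. At any other
point, choose an orthonormal basis with $e_1$ pointing from $x$ to $y$. The
second derivatives of $\Phi$ in the directions
$(e_1,-e_1),(e_2,e_2),\dots,(e_n,e_n)$ add up to
\[
\frac{\Delta u(x)-\Delta u(y)}{2A}+\frac{8}{\ell^2}-\frac{2n}{r^2},
\]
which is positive once $8/\ell^2>F/A+2n/r^2$. For such $\ell$ there can be no
positive maximum, so $\Phi(0,y)\le0$, and letting $y\to0$ gives
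$|du|(0)\le4A/\ell$. On a manifold we will use the same function, and move the
geodesics from the centre to $x$ and from $x$ to $y$ along with their
endpoints.

\section{Main results}

\subsection{}
We first recall the variation formulae. Suppose $\gamma\colon[0,1]\to M$ is a
geodesic, possibly constant, and $V,W$ are smooth vector fields along it. Set
\[
\gamma_s(t):=\exp_{\gamma(t)}\big(sV(t)+s^2W(t)\big),\qquad
\mathcal E(s):=\int_0^1|\dot\gamma_s|^2\,dt.
\]
Dots denote (covariant) derivatives in $t$, and primes always denote
derivatives in $s$ evaluated at $s=0$. By the Cauchy-Schwarz inequality
$\mathcal E(s)\ge\rho(\gamma_s(0),\gamma_s(1))^2$, with equality at $s=0$ if
$\gamma$ is minimizing. The curve $s\mapsto\gamma_s(t)$ has initial velocity
$V(t)$ and initial acceleration $2W(t)$, so for $u\in C^2(M)$ we have
\begin{equation}\label{eq:chain}
u(\gamma_s(t))''=\Hess u(V(t),V(t))+2\,du(W(t)).
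\end{equation}
Commuting derivatives gives $\nabla_s\dot\gamma_s=\dot V$ and
$\nabla_s\nabla_s\dot\gamma_s=2\dot W+R(V,\dot\gamma)V$ at $s=0$, where $R$ is
the curvature tensor. Hence
\begin{equation}\label{eq:var}
\frac{\mathcal E'}2=\int_0^1\langle\dot V,\dot\gamma\rangle\,dt,\qquad
\frac{\mathcal E''}2=\int_0^1\Big(|\dot V|^2
-\langle R(V,\dot\gamma)\dot\gamma,V\rangle
+2\langle\dot W,\dot\gamma\rangle\Big)\,dt.
\end{equation}

\subsection{}
Write $\Ric^Z(v,v):=\Ric(v,v)-2\langle\nabla_vZ,v\rangle$. Fix $u\in C^2(M)$, a
closed ball $B$ with centre $o$ and radius $r>0$, and constants $K,z\ge0$ such
that
\[
\Ric^Z\ge-K\quad\text{and}\quad|Z|\le z\qquad\text{on }B.
\]

\begin{lemma}\label{lem:var}
Suppose $b:=\rho(x,y)>0$ and $\rho(o,x)+b\le r$. Then for $i=1,\dots,n$ and $s$
near $0$ there are smooth curves $x_i,y_i$ with $x_i(0)=x$, $y_i(0)=y$ and
smooth functions
\[
a_i(s)\ge\rho(o,x_i(s))^2,\qquad b_i(s)\ge\rho(x_i(s),y_i(s)),
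\]
with equality at $s=0$, such that
\begin{gather}
\sum_i(u\circ x_i)''=2Lu(x),\qquad\sum_i(u\circ y_i)''=2Lu(y),\label{eq:u}\\
\sum_ia_i''\le2n+4zr+\frac23Kr^2,\qquad\sum_i(b_i')^2=4,\qquad
\sum_ib_i''\le Kb.\label{eq:ab}
\end{gather}
\end{lemma}

\begin{proof}
Take minimizing geodesics $\alpha$ from $o$ to $x$ and $\beta$ from $x$ to $y$,
parametrized by $[0,1]$. Both lie in $B$. Choose an orthonormal basis
$E_1,\dots,E_n$ of $T_xM$ with $\dot\beta(0)=bE_1$ and extend it by parallel
transport along each of them. For each $i$, vary the two geodesics using
\begin{align*}
V&=tE_i, & W&=t^2Z/n &&\text{along }\alpha,\\
V&=\begin{cases}(1-2t)E_1,&i=1,\\ E_i,&i\ge2,\end{cases}
& W&=Z/n &&\text{along }\beta.
\end{align*}
Then $\alpha_s$ runs from $o$ to $x_i(s):=\exp_x(sE_i+s^2Z/n)$, and $\beta_s$
runs from $x_i(s)$ to a point which we call $y_i(s)$. Let $a_i(s)$ be the
energy of $\alpha_s$. Let $b_i(s)$ be the square root of the energy of
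$\beta_s$, which is smooth near $0$ since $b>0$.

At each of $x$ and $y$, the $n$ vectors $V$ form an orthonormal basis and
$W=Z/n$, so summing \eqref{eq:chain} gives \eqref{eq:u}. Summing the second
formula in \eqref{eq:var} along $\alpha$, where $|\dot\alpha|\le r$, gives
\[
\frac12\sum_ia_i''=\int_0^1\Big(n-t^2\Ric^Z(\dot\alpha,\dot\alpha)
+4t\langle Z,\dot\alpha\rangle\Big)\,dt\le n+\frac13Kr^2+2zr.
\]
Along $\beta$, the first formula in \eqref{eq:var} gives $b_1'=-2$ and $b_i'=0$
for $i\ge2$. The second then gives
\[
4+b\sum_ib_i''=\frac12\sum_i(b_i^2)''
=\int_0^1\Big(4-\Ric^Z(\dot\beta,\dot\beta)\Big)\,dt\le4+Kb^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ball}
Suppose $|u|\le A$ and $|2Lu|\le F$ on $B$. Then
\begin{equation}\label{eq:ball}
|du|^2(o)\le2AF+\kappa A^2\qquad\text{where}\quad
\kappa:=\frac{4(n+3)}{r^2}+\frac{8z}{r}+\frac73K.
\end{equation}
\end{prop}

\begin{proof}
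We may assume $A>0$. Define $\ell>0$ by $16/\ell^2=2F/A+\kappa$, so that the
claim reads $|du|(o)\le4A/\ell$. Since $\kappa\ge16/r^2$ we have $\ell\le r$.
Therefore $\rho(o,x)+\rho(x,y)\le r$ on the compact set
\[
\Omega:=\left\{(x,y)\in M\times M:\
\frac{\rho(o,x)}{r}+\frac{\rho(x,y)}{\ell}\le1\right\},
\]
and in particular $\Omega\subset B\times B$. It suffices to show that
\[
\Phi(x,y):=\frac{u(x)-u(y)}{2A}-1+\left(1-\frac{\rho(x,y)}{\ell}\right)^2
-\frac{\rho(o,x)^2}{r^2}
\]
is non-positive on $\Omega$. Indeed, $\Phi(o,y)\le0$ implies
$u(o)-u(y)\le4A\rho(o,y)/\ell$ for all $y$ near $o$, whence
$|du|(o)\le4A/\ell$.

Suppose instead that the maximum of $\Phi$ over $\Omega$ is positive and
attained at $(x,y)$. Then $b:=\rho(x,y)>0$, since $\Phi\le0$ on the diagonal.
Moreover $u(x)-u(y)\le2A$ forces $1-b/\ell>\rho(o,x)/r$, so $b<\ell$ and
$(x,y)$ is an interior point of $\Omega$. Apply Lemma \ref{lem:var} and set
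\[
f_i(s):=\frac{u(x_i(s))-u(y_i(s))}{2A}-1
+\left(1-\frac{b_i(s)}{\ell}\right)^2-\frac{a_i(s)}{r^2}.
\]
For small $|s|$ we have $(x_i(s),y_i(s))\in\Omega$ and $b_i(s)<\ell$, and
consequently
\[
f_i(s)\le\Phi(x_i(s),y_i(s))\le\Phi(x,y)=f_i(0).
\]
Thus $f_i''\le0$ for every $i$. But by \eqref{eq:u}, \eqref{eq:ab} and the
inequality $\frac b\ell(1-\frac b\ell)\le\frac14$,
\begin{align*}
\sum_if_i''&=\frac{Lu(x)-Lu(y)}{A}+\frac2{\ell^2}\sum_i(b_i')^2
-\frac2\ell\left(1-\frac b\ell\right)\sum_ib_i''-\frac1{r^2}\sum_ia_i''\\
&\ge-\frac FA+\frac8{\ell^2}-\frac K2
-\left(\frac{2n}{r^2}+\frac{4z}{r}+\frac23K\right)=\frac6{r^2}>0,
\end{align*}
which is a contradiction.
\end{proof}

It remains to compare constants. Let $K_0$ and $K_Z$ be the infima of
$\Ric(v,v)$ and $\Ric^Z(v,v)$, respectively, over unit vectors $v\in TD$, and
write $k^-:=\max\{-k,0\}$.

\begin{thm}[Cheng, Thalmaier and Thompson]\label{thm:main}
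For all $u\in C^2(M)$, all $\delta>0$ and all regular domains $D_0\subset D$
with $r_0=\rho(D_0,\partial D)>0$, inequality \eqref{eq:main} holds with
\[
C=\exp\left[\frac{\pi r_0}{16\delta^2}
\left(2\sup_D|Z|+\sqrt{(n-1)K_0^-}\right)
+\frac{\pi^2(n+3)}{32\delta^2}+\frac{r_0^2K_Z^-}{8\delta^2}\right].
\]
\end{thm}

\begin{proof}
Fix $o\in D_0$. A geodesic from $o$ of length at most $r_0$ cannot meet
$\partial D$ before its endpoint, so the closed ball of radius $r_0$ about $o$
lies in $\overline D$. By continuity, Proposition \ref{prop:ball} applies with
\[
r=r_0,\quad K=K_Z^-,\quad z=\sup_D|Z|,\quad A=\sup_D|u|,\quad F=\sup_D|2Lu|.
\]
Set $\tau:=r_0/(2\delta)$. Dropping the non-negative term containing $K_0^-$
and using $\e\pi^2>16$, $\e\pi>8$ and $\e>7/3$, we find
\[
\log C^2\ge\tau^2\left(\frac{\pi^2(n+3)}{4r^2}+\frac{\pi z}{r}+K\right)
\ge\frac{\tau^2\kappa}{\e}.
\]
Since $\e^s\ge\max\{1,\e s\}$ for $s\ge0$, this gives
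$C^2\ge\max\{1,\tau^2\kappa\}$. Therefore
\[
|du|^2(o)\le2AF+\kappa A^2\le C^2\left(2AF+\frac{A^2}{\tau^2}\right)
\le C^2\left(\frac A\tau+\tau F\right)^2.\qedhere
\]
\end{proof}

Note that the proof shows that the term $\sqrt{(n-1)K_0^-}$ can be deleted from
$C$, so that curvature enters through $\Ric^Z$ alone. The smoothness of
$\partial D$ was not used.

\subsection{}
Letting $r\to\infty$ in Proposition \ref{prop:ball} gives a global estimate:

\begin{cor}\label{cor:landau}
Suppose $Z$ is bounded and $\Ric^Z\ge-K$ on $M$ for some $K\ge0$. If
$u\in C^2(M)$ and both $u$ and $Lu$ are bounded, then
\[
|du|_\infty^2\le2\,|u|_\infty\,|2Lu|_\infty+\frac73K\,|u|_\infty^2.
\]
\end{cor}

For $K=0$, the Bismut formula gives this inequality with $8/\pi$ in place of
the leading factor $2$, though without requiring $Z$ to be bounded
\cite[Section~3.1]{CTT2}. The factor $2$ cannot be lowered. Indeed, for $M=\R$,
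$Z=0$ and $K=0$ the corollary is the classical Landau-Hadamard inequality, in
which equality is approached by mollifying the odd $2$-periodic function that
equals $x(1-x)$ on $[0,1]$.

\end{document}
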